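\documentclass[11pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\rs}{\widehat{\mathbb C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Twisting Thurston maps with a fixed critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twist of a Thurston map is its postcomposition with a homeomorphism that
fixes each postcritical point. Twisting preserves both the ramification
portrait and the underlying branched cover. We prove that every
postcritically finite topological polynomial has a twist that is conjugate
to a complex polynomial. This strengthens the theorem of Floyd, Kim, Koch,
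Parry and Saenz that every abstract polynomial portrait comes from a
polynomial. We then treat Thurston maps of degree $d$ with a fixed critical
point of any local degree $m\ge2$ and with arbitrary branch data. When the
number of short critical orbits is suitably bounded in terms of $m$, some
twist is conjugate to a rational map if and only if at most $d+1$
postcritical points are fixed. The bound is sharp for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $g\colon S^2\to S^2$ be a {\em Thurston map}: an orientation-preserving
branched cover of degree $d\ge2$ whose postcritical set $P_g$ is finite. Its
{\em ramification portrait} is the directed graph that records how $g$ acts
on the critical and postcritical points, with local degrees as weights. If
$g$ has a fixed point of local degree $d$, it is a {\em topological
polynomial}.

Floyd, Kim, Koch, Parry and Saenz \cite[Theorem 1]{FKKPS} proved that every
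{\em abstract polynomial portrait} is the portrait of a complex polynomial.
These are the weighted graphs that have a fixed vertex of full degree and
satisfy the evident degree and Riemann--Hurwitz conditions. Their proof
builds one carefully chosen branched cover for each portrait. They also
asked which portraits belong to Thurston maps but not to rational maps
\cite[Question 2]{FKKPS}.

Here we start from an arbitrary cover and keep it. A {\em twist} of $g$ is a
map $h\circ g$, where $h$ is an orientation-preserving homeomorphism fixing
$P_g$ pointwise. Up to conjugacy, the twists of $g$ make up its {\em pure
Hurwitz class}. They all have the same portrait, but one portrait can come
from many such classes. We say that $g$ {\em can be twisted into} a rational
map $f$ if some twist of $g$ is topologically conjugate to $f$.

\begin{thm}\label{thm:poly}
Every Thurston map that is a topological polynomial can be twisted into a
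complex polynomial.
\end{thm}

\begin{cor}\label{cor:poly}
Let $\Gamma$ be an abstract polynomial portrait, and let $F$ be any
polynomial with the branch data of $\Gamma$. Then $\Gamma$ is the portrait
of a polynomial $\phi\circ F\circ\psi^{-1}$, where $\phi$ and $\psi$ are
orientation-preserving homeomorphisms of $\rs$.
\end{cor}

\noindent Such an $F$ always exists \cite[Proposition 5.2]{EKS}. So the
corollary contains \cite[Theorem 1]{FKKPS}, and it lets us prescribe the
monodromy together with the portrait.

\smallskip
\noindent{\bf Beyond polynomials.} Now assume only that $g$ has a fixed
critical point $\omega$. Call a point of $P_g$ a {\em junction} if it is a
critical value or has at least two preimages in $P_g$. Call a critical value
$v\ne\omega$ {\em short} if one of $g(v),g^2(v),g^3(v),g^4(v)$ is a
junction. In the following portrait the junctions are $v$, $b$ and $\omega$,
and $v$ is not short.
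\[
\xymatrix@C=16pt{\ast\ar[r]^2&v\ar[r]&\bullet\ar[r]&\bullet\ar[r]&
\bullet\ar[r]&\bullet\ar[r]&b\ar@(ur,dr)&&\omega\ar@(ur,dr)^2}
\]
\smallskip

\begin{thm}\label{thm:rat}
Let $g$ be a Thurston map of degree $d$ with a fixed critical point $\omega$
of local degree $m$. Let $k$ be the number of short critical values. Let $c$
be the number of cycles that contain no critical value and lie in the
forward orbit of a short critical value. Suppose that one of the following
holds.
\begin{itemize}
\item[(i)] $k+c<m$.
\item[(ii)] $k+c=m$, and each point in the forward orbit of a short critical
value either is a critical value or has at most $m-2$ preimages in $P_g$.
\end{itemize}
Then $g$ can be twisted into a rational map if and only if $g$ fixes at most
$d+1$ points of $P_g$.
\end{thm}

If no critical value is short, the theorem applies for every $m\ge2$, every
degree and every number of critical values. In the other direction, the
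orbits may be arbitrarily short when $m$ is at least the total number of
critical values plus the number of cycles in $P_g$ that contain no critical
value. The fixed point condition is then automatic.

The hypotheses involve only the portrait. An abstract portrait belongs to a
Thurston map as soon as its branch data belong to a branched cover; see the
end of Section \ref{sec:poly}. Theorem \ref{thm:rat} therefore answers
\cite[Question 2]{FKKPS} for all portraits satisfying (i) or (ii).

\smallskip
\noindent{\bf The bound is sharp.} For $m\ge2$, the map $F(z)=z^m+m/z$ has
degree $d=m+1$. Its finite critical points are the roots of
$\zeta^{m+1}=1$, and their images $(m+1)/\zeta$ are distinct. Postcompose
$F$ with a homeomorphism that fixes $\infty$ and takes each $(m+1)/\zeta$
to $\zeta$. The result is a Thurston map with $k=m+1$ and $c=0$. Its
postcritical set consists of $d+1$ fixed critical points, so it meets every
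requirement in (ii) except $k+c=m$. No rational map has this portrait,
because its fixed point indices would sum to $d+1$ and not to $1$. This
obstruction is well known; compare \cite{CGNPP}.

Our results do not settle \cite[Question 2]{FKKPS} in full. We need a fixed
critical point, and we do not know whether the term $c$, the extra condition
in (ii), or the number four can be improved.

\begin{quest}
Which Thurston maps with a fixed critical point and $k+c>m$ can be twisted
into rational maps?
\end{quest}

\noindent{\bf The method.} A rational twist is a solution of one equation
for each postcritical point other than $\omega$, on a Hurwitz space. We
impose these equations one at a time, and count the solutions of each new
equation on a curve. Some solutions are spurious, because marked points
collide there. Lemma \ref{lem:contact} bounds their multiplicities by those
of functions of smaller degree. Sections \ref{sec:few}--\ref{sec:rat} choose
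the order of the equations so that a true solution is always left over.
Neither Thurston's characterization \cite{DH} nor Levy's criterion is used.

\smallskip
\noindent{\bf Notes and references.} For the portraits listed in
\cite[Theorem 5]{FKKPS}, which include those covered by the Levy--Berstein
theorem \cite[Theorem 10.3.9]{Hub}, every twist is unobstructed, so Theorem
\ref{thm:poly} was known for them. Saenz and Samji \cite{SS} classify the
bicritical portraits with this property. Twists of quadratic polynomials
were studied by Bartholdi and Nekrashevych \cite{BN}, and Parry and Pilgrim
\cite{PP} illustrate the possible mixtures of obstructed and rational maps
in a Hurwitz class. Prochorov \cite{Pro} finds realized maps in the Hurwitz
classes of certain transcendental maps with four postsingular values.

The description of rational twists as fixed points of a correspondence
comes from Koch \cite{Koch}. Ramadas \cite{Ram} used a periodic critical
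point to compare the dynamical degrees of this correspondence, and our degree
estimates have the same source. Kiwi and Rees \cite{KR} count quadratic
rational maps by an intersection number with corrections at infinity. The
last step in the proof of Lemma \ref{lem:contact} adapts the enlargement
argument of Earle and Hamilton \cite{EH}.

\section{Preliminaries}\label{sec:prelim}

\noindent From now on $g$ is a Thurston map of degree $d$ with a fixed
critical point $\omega$ of local degree $m\ge2$. Put
$A=P_g\setminus\{\omega\}$, let $V\subset A$ be the set of critical values
other than $\omega$, and let $\tau$ be the restriction of $g$ to $P_g$.
Every point of $A$ is in the forward orbit of a point of $V$. So $A$
contains at most $|V|$ cycles, and $|V|\le 2d-1-m$ by the Riemann--Hurwitz
formula.

\smallskip
\noindent{\bf Normalized maps.} A rational map $f$ of degree $d$ is
{\em normalized} if $f(z)=z^m+O(z^{m-2})$ as $z\to\infty$. Let $r$ be the
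number of its distinct finite poles. If $f(z)\sim\kappa_\zeta
(z-\zeta)^{-e_\zeta}$ at the finite pole $\zeta$, put
\[
\Phi_f(z)=\prod_\zeta\kappa_\zeta(z-\zeta)^{-e_\zeta}.
\]

\begin{lemma}\label{lem:size}
Suppose $f$ is normalized and its finite critical values have modulus at
most $M$, where $M>0$.
\begin{itemize}
\item[(a)] If $2M^{1/m}<|z|<\infty$, then $(|z|/2)^m\le|f(z)|<\infty$.
\item[(b)] $|\kappa_\zeta|\le M(8M^{1/m})^{e_\zeta}$ for each finite pole
$\zeta$.
\item[(c)] There is a constant $K$, depending only on $d$, such that
whenever $z$ is not a pole,
\[
\log^+\frac{|f(z)|}{M}\ge d\log^+\frac{|z|}{M^{1/m}}
+\log\frac{|\Phi_f(z)|}{M^r}-K.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Each component of the preimage of $\{|w|>M\}\cup\{\infty\}$ is a disk
containing one pole. Let $U_\zeta$ be the one containing $\zeta$. A branch
of $f^{1/m}$ of the form $z+O(1/z)$ maps $U_\infty$ conformally onto the
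exterior of the circle of radius $M^{1/m}$. By Koebe's theorem for exterior
maps, $U_\infty$ contains $\{|z|>2M^{1/m}\}$. Applying this with every
larger value of $M$ gives (a).

For (b) and (c), replace $f(z)$ by $f(M^{1/m}z)/M$, so that $M=1$. Let
$\zeta$ be a finite pole, and write $\kappa,e$ for $\kappa_\zeta,e_\zeta$.
A branch of $(\kappa/f)^{1/e}$ maps $U_\zeta$ conformally onto a disk of
radius $|\kappa|^{1/e}$, with derivative $1$ at $\zeta$. By the one-quarter
theorem, $U_\zeta$ contains the disk of radius $|\kappa|^{1/e}/4$ about
$\zeta$. Since $U_\zeta\subset\{|z|\le2\}$, we get (b).

The same argument with larger values of $M$ shows that if
$|\kappa||z-\zeta|^{-e}>4^e$, then $z\in U_\zeta$ and
$|f(z)|\ge4^{-e}|\kappa||z-\zeta|^{-e}$. For a given $z$ this can happen for
at most one $\zeta$. Hence $\log|\Phi_f|\le\log^+|f|+(d-m)\log4$, which
proves (c) for $|z|\le4$. For $|z|>4$, combine (a) with the bound
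$|\Phi_f(z)|\le(16/|z|)^{d-m}$ that follows from (b).
\end{proof}

\noindent{\bf The Hurwitz space.} Let $\Conf(A)$ be the space of injective
maps $A\to\C$. Let $W$ be the set of triples $(f,x,y)$, with $f$ normalized
and $x,y\in\Conf(A)$, for which there are orientation-preserving
homeomorphisms $\phi,\psi\colon S^2\to\rs$ with
\[
\phi\circ g=f\circ\psi,\qquad \phi(\omega)=\psi(\omega)=\infty,\qquad
\phi|_A=y,\qquad\psi|_A=x.
\]
We put $y_\omega=\infty$. Then $f(x_a)=y_{\tau(a)}$, and the finite critical
values of $f$ are the $y_v$ with $v\in V$. Lemma \ref{lem:size}(a) gives
\begin{equation}\label{eq:size}
|x_a|\le2\max\bigl\{|y_b|^{1/m}: b\in V\cup\{\tau(a)\},\ b\ne\omega\bigr\}.
\end{equation}

The space $W$ is the usual Hurwitz space written in affine coordinates; see
\cite[Section 2]{Koch}. A path in $\Conf(A)$ is the trace of an isotopy of
$\phi$, and uniformization supplies $f$ and $\psi$ along it. In this way
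$Y\colon W\to\Conf(A)$, $Y(f,x,y)=y$, is a covering of finite degree, and
$f$ and $x$ vary holomorphically. By the Riemann existence theorem, $W$ is a
smooth affine variety of dimension $|A|$. A holomorphic function on $W$ that
is bounded by a polynomial in $\max|y_b|$ is integral over $\C[y]$, and so
is regular. By Lemma \ref{lem:size}, this applies to the $x_a$, to the
coefficients of the monic numerator and denominator of $f$, and to
$\prod\kappa_\zeta$.

For $J\subset A$, define the algebraic set
\[
Z_J=\{(f,x,y)\in W: x_b=y_b\text{ for all }b\in J\}.
\]
Thus $Z_\emptyset=W$. At a point of $Z_A$ the homeomorphism
$h=\psi^{-1}\circ\phi$ fixes $P_g$ pointwise, and
$h\circ g=\psi^{-1}\circ f\circ\psi$. So {\em to twist $g$ into a rational
map, it suffices to show that $Z_A\ne\emptyset$}.

A coordinate that is not a critical value can be moved without changing $f$.

\begin{lemma}\label{lem:move}
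Let $(f,x,y)\in W$, let $b\in A\setminus V$, and let $\tau(e)=b$. Suppose
$z\in\C$ and $f(z)\ne y_{b'}$ for all $b'\in P_g\setminus\{b\}$. Then there
is a point $(f,x',y')\in W$ such that $x'_e=z$ and $y'_b=f(z)$, while $y'=y$
off $b$ and $x'=x$ off $\tau^{-1}(b)$.
\end{lemma}

\begin{proof}
Join $x_e$ to $z$ by a path $\gamma$ that avoids the preimages of all
$y_{b'}$ with $b'\ne b$. Push $y_b$ along $f\circ\gamma$ by an isotopy
fixing these $y_{b'}$. The isotopy fixes the critical values, so it lifts
through $f$.
\end{proof}

\noindent{\bf Far points.} Call $z\in\C$ {\em far} if $50<|z|<100$. If all
$|y_b|\le100$, then all $|x_b|\le20$ by \eqref{eq:size}. Also, by Lemma
\ref{lem:size}(a), every $z$ with $|z|>50$ then tends to $\infty$ under
iteration of $f$.

\begin{lemma}\label{lem:curve}
Suppose $Z_J\ne\emptyset$. Then $Z_J$ has a point at which $y_b$ is far for
all $b\in A\setminus J$. For each $a\in A\setminus J$, it also contains an
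irreducible algebraic curve on which $y_a$ is nonconstant and $y_b$ is
constant and far for all $b\in A\setminus(J\cup\{a\})$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $Z_J$. It has dimension at least
$|A|-|J|$. By \eqref{eq:size}, all the $y_b$ are bounded on each fiber of
the projection $Z\to\C^{A\setminus J}$. A bounded regular function on an
affine variety takes finitely many values, so the fibers are finite. The
image of $Z$ therefore contains a nonempty Zariski open set. Choose a point
of this set with far coordinates. For the second statement, take a suitable
component of the preimage of the line through this point parallel to the
$a$-axis.
\end{proof}

We will also use Fatou's theorem that a parabolic cycle attracts an infinite
critical orbit \cite[Section 10]{Mil}, in the following form.

\begin{lemma}\label{lem:fatou}
Suppose $f$ is normalized and each of its critical orbits is finite or tends
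to $\infty$. Then for each $q\ge1$ the equation $f^q(z)=z$ has $d^q$
solutions in $\C$, all simple. \qed
\end{lemma}

\section{Imposing one equation}\label{sec:one}

The simplest case already shows the mechanism. Let $g$ be the quadratic
topological polynomial with $V=\{v\}$, $A=\{v,b\}$ and $\tau(v)=\tau(b)=b$.
Then $f(z)=z^2+y_v$ and $x_v=-x_b$. The curve $Z_{\{b\}}$ is parametrized by
\[
x_b=y_b=t,\qquad y_v=t-t^2,\qquad x_v=-t.
\]
The function $y_v-x_v=2t-t^2$ has two zeros. The zero $t=2$ gives $z^2-2$.
The zero $t=0$ is spurious, since $y_v$ and $y_b$ collide there. It is also
a zero of $x_v-y_b=-2t$, and this function has too small a degree to account
for both zeros.

In general, suppose $Z_J\ne\emptyset$ and $a\in A\setminus J$, and put
$B=J\cup\{a\}$. Let $C$ be the smooth compact model of a curve given by
Lemma \ref{lem:curve}. We call $C$ a {\em curve for $(J,a)$}. The $x_b$ and
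$y_b$ are meromorphic functions on $C$, and $x_b=y_b$ for $b\in J$. As
usual, the degree of a function on $C$ is its number of poles. For $b\in J$,
the function $x_a-y_b=x_a-x_b$ is not identically zero.

By \eqref{eq:size}, at each point of $C$ the pole order of any $x_b$ is at
most $1/m$ times the largest pole order of the coordinates of $y$. That
largest order must then be the one of $y_a$. Hence $y_a-x_a$ has exactly
$\deg y_a$ zeros, counted with multiplicity.

Let $p$ be one of these zeros. All coordinates are finite at $p$, and
\eqref{eq:size} gives $|y_b(p)|=|x_b(p)|\le20$ for $b\in B$. We say that
distinct points $b,b'\in B$ {\em collide} at $p$ if $y_b(p)=y_{b'}(p)$, and
that $p$ is {\em degenerate} if some pair collides. If $p$ is not
degenerate, then $y(p)\in\Conf(A)$. Since $Y$ is a finite covering, $p$ then
determines a point of $W$, and this point lies in $Z_B$.

\begin{lemma}\label{lem:contact}
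If $p$ is a degenerate zero of $y_a-x_a$, then
\[
\ord_p(y_a-x_a)\le\max_{b\in J}\ord_p(x_a-y_b).
\]
\end{lemma}

\begin{proof}
Suppose not. Then
\begin{equation}\label{eq:excess}
\ord_p(y_a-y_b)<\ord_p(y_a-x_a)\qquad\text{for all }b\in J.
\end{equation}
Let $\Omega$ be the space of injective maps $B\to\{|z|<50\}$. We regard it
as a subset of $\Conf(A)$ by adjoining the constant far coordinates. Let
$W'=Y^{-1}(\Omega)$, and define $X\colon W'\to\Omega$ by $X(f,x,y)=x|_B$.
The coordinates of $X$ are bounded by $20$. We will apply $X\circ Y^{-1}$
repeatedly to a punctured neighborhood of $p$, and show that the images can
neither shrink nor fail to shrink.

\smallskip
\noindent{\bf The iteration.} Let $t$ be a local coordinate at $p$. Write
$\Delta=\{|t|<\varepsilon\}$ and $\Delta^*=\Delta\setminus\{0\}$. Define
$H_0(t,s)$ by replacing the $a$-coordinate of $y(t)|_B$ with
\[
y_a(t)+\frac st\bigl(x_a(t)-y_a(t)\bigr).
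\]
By \eqref{eq:excess}, each quotient $(x_a-y_a)/(t(y_a-y_b))$ with $b\in J$
is holomorphic at $t=0$. So for small $\varepsilon$, the map $H_0$ takes
$\Delta^*\times\Delta$ into $\Omega$.

The curve lifts $H_0(t,0)=y(t)|_B$ to $W'$. Since $\Delta^*\times\Delta$
deformation retracts to $\Delta^*\times\{0\}$, this lift extends to a lift
$G_0$ of $H_0$. Put $H_1=X\circ G_0$. Then $H_1(t,0)=x(t)|_B=H_0(t,t)$, so
$H_1$ has a lift $G_1$ with $G_1(t,0)=G_0(t,t)$. Continuing in this way, we
obtain holomorphic maps $H_n\colon\Delta^*\times\Delta\to\Omega$ with lifts
$G_n$ such that
\[
H_{n+1}=X\circ G_n,\qquad G_{n+1}(t,0)=G_n(t,t).
\]
Put $u_n(t)=H_n(t,0)$, so that $u_{n+1}(t)=H_n(t,t)$.

\smallskip
\noindent{\bf Leading terms are preserved.} Fix distinct $b,b'\in B$. The
difference of the $b$- and $b'$-coordinates of $H_n$ is bounded and nowhere
zero on $\Delta^*\times\Delta$. It therefore extends to
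$\Delta\times\Delta$ as a power of $t$ times a nowhere zero function. Its
restrictions to $s=0$ and to $s=t$ then have the same leading term.

Consequently, with $j=\ord_p(y_b-y_{b'})$, the functions
$(u_{n,b}-u_{n,b'})/t^j$ are holomorphic and nowhere zero on $\Delta$, and
they all have the same value at $0$. By the maximum principle they are
bounded by $100/\varepsilon^j$. The theorems of Montel and Hurwitz show that
every subsequence of $(u_n)$ has a further subsequence converging to a map
$u$ with each $u_b-u_{b'}$ equal to $t^j$ times a nowhere zero function.

This has two consequences. For each $t\in\Delta^*$, the points $u_n(t)$ stay
in a compact set $\mathcal K\subset\Omega$. And no limit $u$ is constant,
since $j>0$ for a colliding pair.

\smallskip
\noindent{\bf Derivatives decay.} Fix $t\in\Delta^*$, and let $\mathbb D$ be
the unit disk. Suppose $\gamma\colon\mathbb D\to\Omega$ is holomorphic, has
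coordinates bounded by $20$, and has $\gamma(0)\in\mathcal K$. Let $Q$ be
the polynomial of degree less than $|B|$ with $Q(\gamma_b(0))=\gamma_b'(0)$
for all $b\in B$. By Cauchy's estimate and compactness, there is an
$\eta>0$, depending only on $\mathcal K$, such that $\eta|Q|<1$ and
$\eta|Q'|<1$ on $\{|z|\le20\}$. For $\xi\in\mathbb D$, the map
$z\mapsto z+\eta\xi Q(z)$ is injective on this disk. Hence
\[
\widetilde\gamma_b(\xi)=\gamma_b(\xi)+\eta\,\xi\,Q(\gamma_b(\xi))
\]
defines a holomorphic map $\widetilde\gamma\colon\mathbb D\to\Omega$ with
$\widetilde\gamma(0)=\gamma(0)$ and
$\widetilde\gamma'(0)=(1+\eta)\gamma'(0)$.

Now take a holomorphic disk in $\Omega$ centered at $u_n(t)$ with derivative
$\alpha u_n'(t)$. Lift it to $W'$ through $G_n(t,0)$, apply $X$, and enlarge
it as above. The result is a disk in $\Omega$ centered at $u_{n+1}(t)$ with
derivative $(1+\eta)\alpha u_{n+1}'(t)$. Starting at $n=0$ with some
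$\alpha>0$, Cauchy's estimate shows that $(1+\eta)^nu_n'(t)$ is bounded.
Thus $u_n'(t)\to0$ for every $t\in\Delta^*$, and every limit $u$ is
constant. This is a contradiction.
\end{proof}

Summing over the degenerate zeros gives our criterion.

\begin{lemma}\label{lem:step}
If $\sum_{b\in J}\deg(x_a-y_b)<\deg y_a$ on a curve for $(J,a)$, then
$Z_{J\cup\{a\}}\ne\emptyset$. \qed
\end{lemma}

\section{Sets with few critical values}\label{sec:few}

Both theorems start from the following proposition.

\begin{prop}\label{prop:few}
Let $R\subset E\subset A$. Suppose that
\begin{itemize}
\item $R$ contains $V\cap E$ and meets every cycle contained in $E$, and
\item every point of $E$ is reached from a point of $R$ by an orbit segment
contained in $E$.
\end{itemize}
If $|R|<m$, or if $|R|=m$ and each point of $E\setminus R$ has at most $m-2$
preimages in $E$, then $Z_E\ne\emptyset$.
\end{prop}

\begin{proof}
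The {\em rank} of a point of $E$ is the least number of steps needed to
reach it from $R$ inside $E$. We impose the equations in order of
nondecreasing rank. Suppose that $a$ is next and has rank $L$, that $J$ is
the set of earlier points, and that $Z_J\ne\emptyset$. Let $C$ be a curve
for $(J,a)$.

For $b\in J$, let $\lambda(b)$ be the least $i\ge1$ such that $\tau^i(b)=a$
and $b,\dots,\tau^{i-1}(b)\in J$. Put $\lambda(b)=\infty$ if there is no
such $i$.

\smallskip
\noindent{\bf The degrees.} Fix a pole of $y_a$. For $b\in A$, let $w(b)$ be
the pole order of $y_b$ there divided by that of $y_a$. Put $w(\omega)=0$
and $w_V=\max_{v\in V}w(v)$. By \eqref{eq:size},
$w(b)\le\max\{w(\tau(b)),w_V\}/m$ for $b\in J$. Also $w(a)=1$, and $w=0$
outside $J\cup\{a\}$. Following the orbit of $b$, we find
\[
w(b)\le\max\{m^{-\lambda(b)},w_V/m\}\qquad(b\in J).
\]
Each $v\in V\cap J$ lies in $R$, so $\lambda(v)\ge L$. If $a\in V$, then
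$L=0$. Hence $w_V\le\max\{m^{-L},w_V/m\}$, and so $w_V\le m^{-L}$.

Next, $w(\tau(a))\le m^{-L}$. Indeed, if $\tau(a)=a$, then $a\in R$ and
$L=0$. If $\tau(a)\in J$ and $\lambda(\tau(a))$ is finite, then $a$ lies on
a cycle in $E$ of length $\lambda(\tau(a))+1$. This cycle meets $R$, so
$L\le\lambda(\tau(a))$. In all other cases $w(\tau(a))\le w_V/m$.

By \eqref{eq:size}, the pole order of $x_a$ is thus at most $m^{-L-1}$ times
that of $y_a$. Therefore
\[
\deg(x_a-y_b)\le\theta(b)\deg y_a,\qquad\text{where }
\theta(b)=m^{-\min\{\lambda(b),\,L+1\}}.
\]
By Lemma \ref{lem:step}, it remains to show that $\sum_{b\in J}\theta(b)<1$.

\smallskip
\noindent{\bf The sum.} For $u\in R$, let $J_u$ be the set of points of $J$
reached from $u$ inside $E$ in at most $L$ steps. These sets cover $J$, and
each has at most $L+1$ elements. The orbit of $u$ cannot reach $a$ inside
$E$ in fewer than $L$ steps, so $\lambda$ takes each finite value at most
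once on $J_u$. Thus
\[
\sum_{b\in J_u}\theta(b)\le m^{-1}+m^{-2}+\dots+m^{-L-1}<\frac1{m-1}.
\]
This settles the case $|R|<m$.

Let $|R|=m$. If $L=0$, then $|J|\le m-1$ and the sum is at most $(m-1)/m$.
If $L\ge1$, then $a\notin R$, so the points with $\lambda=1$ contribute at
most $(m-2)/m$. The other points of $J_u$ contribute at most
\[
m^{-2}+\dots+m^{-L-1}+m^{-L-1}\le2m^{-2}.
\]
They contribute strictly less than $2m^{-2}$ when $u$ reaches $a$ in $L$
steps, since then $|J_u|\le L$. There is such a $u$, so the total is less
than $(m-2)/m+2/m=1$.
\end{proof}

\section{Twisting topological polynomials}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Here $m=d$, every $f$ is a monic polynomial, $\tau(A)\subset A$, and
$|V|\le d-1$.

\smallskip
\noindent{\bf The periodic points.} Let $E$ be the set of periodic points in
$A$. Let $R$ consist of $V\cap E$ and one point from each cycle that
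contains no critical value. Each such cycle lies in the orbit of a
nonperiodic critical value, and different cycles need different critical
values. So $|R|\le|V|<m$, and Proposition \ref{prop:few} gives
$Z_E\ne\emptyset$.

\smallskip
\noindent{\bf The other points.} We add these in order of nondecreasing
preperiod. Suppose that $E\subset J$, $\tau(J)\subset J$ and
$Z_J\ne\emptyset$, and that $a\notin J$ has $\tau(a)\in J$. Let $C$ be a
curve for $(J,a)$, and put $B=J\cup\{a\}$. There is a unique $e_a\in E$ with
$\tau^i(e_a)=\tau^i(a)$ for large $i$. We will show that
\begin{equation}\label{eq:phase}
\ord_p(y_a-x_a)=\ord_p(x_a-y_{e_a})
\end{equation}
at every degenerate zero $p$ of $y_a-x_a$. Since
$\deg(x_a-y_{e_a})\le(\deg y_a)/d$, some zero is then nondegenerate. Hence
$Z_B\ne\emptyset$, and the theorem follows by induction.

Let $t$ be a local coordinate at $p$. The polynomials $f_t$ converge to a
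normalized polynomial $f_0$. Its finite critical values are the $y_v(p)$ with
$v\in V$. These have finite orbits when $v\in B$, and are far otherwise. By
Lemma \ref{lem:fatou}, distinct periodic points of $f_t$ of bounded period
have distinct limits. So no two points of $E$ collide at $p$. We claim the
following.

\smallskip
$(*)$ {\em Let $b,b'\in B$ be distinct, with $j=\ord_p(x_b-x_{b'})>0$. Then
$\tau^i(b)=\tau^i(b')$ for some $i\ge1$. If $w$ is this common point for the
least such $i$, then $\ord_p(y_w-y_v)\ge2j$ for some
$v\in B\setminus\{w\}$.}
\smallskip

The maps $f_t$ are uniformly Lipschitz on bounded sets, and $\tau(B)\subset
J$. So $x_{\tau^i(b)}-x_{\tau^i(b')}$ vanishes to order at least $j$ for all
$i$. Since points of $E$ do not collide, the two orbits must merge. Just
before they do, we have two distinct preimages of $y_w$ at distance
$O(|t|^j)$ from each other. Both are roots of $f_t-y_w$, so $f_t$ maps the
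segment between them into a disk about $y_w$ of radius $O(|t|^{2j})$. If
this disk contained no critical value other than $y_w$, each component of
its preimage would contain only one preimage of $y_w$. So it contains a
critical value $y_v$ with $v\ne w$. This value is not far, so $v\in B$. One
$v$ serves for a sequence $t\to0$, which proves $(*)$.

Choose a colliding pair $b,b'$ with the preperiod of $b$ as small as
possible. Since $x|_B=y|_B$ at $p$, we may apply $(*)$. It gives a colliding
pair $w,v$ in which $w$ is a forward image of $b$. By minimality, $b$ is
periodic. Hence
\[
j^*=\max\{\ord_p(y_e-y_v): e\in E,\ v\in B\setminus\{e\}\}
\]
is positive. For $e\in E$ and $b\in B\setminus\{e\}$, apply $(*)$ to $b$ and
$e$. The point $w$ is then periodic, so
\[
\ord_p(x_b-y_e)\le j^*/2.
\]
As $x_b=y_b$ for $b\in J$, the maximum $j^*$ can be attained only with
$v=a$. Thus $\ord_p(y_a-y_e)=j^*$ for some $e\in E$. Then $x_a-x_e$ vanishes
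at $p$, so $e=e_a$ by $(*)$. Finally
$\ord_p(x_a-y_e)<\ord_p(y_a-y_e)$, which gives \eqref{eq:phase}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Write $\tau$ for the map on the vertices of $\Gamma$. Assign distinct points
$y_v\in\rs$ to the postcritical vertices, matching the critical values of
$\Gamma$ with those of $F$ according to their branching. Then assign
distinct points $x_v\in F^{-1}(y_{\tau(v)})$ to all vertices, with the
prescribed local degrees. This is possible because the weights of the edges
into any vertex sum to at most $d$. Let $h$ be an orientation-preserving
homeomorphism with $h(y_v)=x_v$ for all postcritical $v$. Then $h\circ F$ is
a Thurston map with portrait $\Gamma$, and Theorem \ref{thm:poly} applies to
it.
\end{proof}

The construction of $h\circ F$ works for any abstract portrait and any
branched cover $F$ with its branch data.

\section{Twisting into rational maps}\label{sec:rat}

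\begin{proof}[Proof of Theorem \ref{thm:rat}]
A rational map of degree $d$ has at most $d+1$ fixed points, so the
condition is necessary. Suppose that it holds. Thus $\tau$ fixes at most $d$
points of $A$. If $d=2$, then $g$ is a topological polynomial, so by Theorem
\ref{thm:poly} we may assume that $d\ge3$.

For a junction $s\in A$, let $\ell(s)$ be the least $\ell\ge1$ such that
$\tau^\ell(s)$ is a junction. It exists because every cycle in $P_g$
contains a junction. Call $\{s,\tau(s),\dots,\tau^{\ell(s)-1}(s)\}$ the
{\em segment} of $s$. It is {\em short} if $\ell(s)\le4$ and {\em long}
otherwise. A point of $A$ that is not a junction has exactly one preimage in
$P_g$, so the segments partition $A$.

The points of $P_g$ with no preimage in $P_g$ belong to $V$. Since the
average number of preimages is one, at most $|V|$ points have two or more.
So there are at most $2|V|\le4d-6$ segments. We impose the equations in
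three stages.

\medskip
\noindent{\bf Stage 1: the short critical values.} Let $E$ be the union of
the short segments that can be reached from a short critical value by
passing through short segments only. Let $R$ consist of the short critical
values and one point from each cycle in $E$ that contains no critical value.
Then $|R|\le k+c$. By hypothesis (i) or (ii), Proposition \ref{prop:few}
applies, and $Z_E\ne\emptyset$.

\medskip
\noindent{\bf Stage 2: the other short segments.} Let $E'$ be the union of
the remaining short segments. It contains no critical value, and
$\tau(E)\cap E'=\emptyset$. A cycle contained in $E\cup E'$ lies entirely in
$E$ or entirely in $E'$.

By Lemma \ref{lem:curve}, choose $(f,x,y)\in Z_E$ with $y_b$ far for all
$b\in A\setminus E$. Then all $|y_b|\le100$ by \eqref{eq:size}. We keep $f$
fixed during this stage and move only coordinates in $E'$, so we remain in
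$Z_E$.

Every critical orbit of $f$ is finite or tends to $\infty$. By Lemma
\ref{lem:fatou}, the number of cycles of $f$ of length $q$ in $\C$ equals
the number of aperiodic necklaces with $q$ beads in $d$ colors. This is $d$
for $q=1$. For $q\ge2$ it is at least $d(d-1)/2$, as we see from the
necklaces with $q-1$ beads of one color and one bead of a later color. Now
$d(d-1)/2\ge2d-3\ge|V|$. So for every $q$, the map $f$ has at least as many
cycles of length $q$ in $\C$ as $\tau$ has in $A$.

A cycle of $f$ in $\C$ lies in $\{|z|\le50\}$, and it meets $y(A)$ only if
it is the image of a cycle in $E$. We can therefore assign distinct periodic
points $z_b\notin y(A)$ to the points $b$ of the cycles in $E'$, with
$f(z_b)=z_{\tau(b)}$. For each such $b$, with predecessor $e$ in its cycle,
use Lemma \ref{lem:move} to move $y_b$ to $z_b$ and $x_e$ to $z_e$. When
this is done, $x_b=y_b$ on all cycles in $E'$.

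The rest of $E'$ contains no cycle. Order it so that $b$ comes after
$\tau(b)$ whenever both belong to it. When the turn of $b$ comes, each
$y_{b'}$ with $b'\in A\setminus\{b\}$ is either far or equal to $x_{b'}$.
So it differs from $x_b$, and Lemma \ref{lem:move} lets us move $y_b$ to
$x_b$. This changes $x$ only on $\tau^{-1}(b)$, where no equation has yet
been imposed. We conclude that $Z_{E\cup E'}\ne\emptyset$.

\medskip
\noindent{\bf Stage 3: the long segments.} We add these in order of
nondecreasing length. Let $J_0$ be the union of the segments already
treated, and let $a_0,\dots,a_{\ell-1}$ be the next one. Then $\ell\ge5$ and
\begin{equation}\label{eq:count}
|J_0|\le(4d-7)\ell.
\end{equation}

The equations for $a_0,\dots,a_{\ell-2}$ can be imposed in turn without
counting. Suppose $a_i$ is next, with $i\le\ell-2$. On a curve for this
step, choose a point of $W$ near a pole of $y_{a_i}$. There $|y_{a_i}|$ is
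large and exceeds every other $|y_b|$ with $b\in A$. By Lemma
\ref{lem:size}(a), $f(y_{a_i})$ is finite and larger still. The point
$a_{i+1}$ is not a critical value, and $a_i$ is its only preimage in $P_g$.
So Lemma \ref{lem:move} moves $x_{a_i}$ to $y_{a_i}$ and changes nothing
else except $y_{a_{i+1}}$.

It remains to treat $a=a_{\ell-1}$. Put $J=J_0\cup\{a_0,\dots,a_{\ell-2}\}$,
and let $C$ be a curve for $(J,a)$. On $C$ we have $y_{a_{i+1}}=f(y_{a_i})$
for $i\le\ell-2$. Put
\[
D_i=\deg y_{a_i},\qquad M=\max\{100,|y_{a_0}|\}.
\]
None of $a_1,\dots,a_{\ell-1}$ is a critical value or the image of a point
of $J_0\cup\{a\}$. So \eqref{eq:size} shows that $|y_b|\le M$ for all other
$b\in A$, and that
\begin{equation}\label{eq:small}
|x_b|\le2M^{1/m}\qquad\text{for }b\in J_0\cup\{a\}.
\end{equation}
We have $D_0>0$. Otherwise the critical values would be constant on $C$, and
then so would $f$ and $y_a$.

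By Lemma \ref{lem:size}(a), at a pole of $y_{a_0}$ the pole order of
$y_{a_{i+1}}$ is at least $m$ times that of $y_{a_i}$. In particular,
$D_1\ge2D_0$. Together with \eqref{eq:small} and \eqref{eq:count}, this also
gives
\begin{equation}\label{eq:cost}
\sum_{b\in J}\deg(x_a-y_b)\le D_0+\dots+D_{\ell-2}+\tfrac12(4d-7)\ell D_0.
\end{equation}

\smallskip
\noindent{\bf Growth of the degrees.} Let $p\in C$, and let $n_i\ge0$ be the
pole order of $y_{a_i}$ at $p$. Then $n_i\ge n_0$. For $i\le\ell-2$, apply
Lemma \ref{lem:size}(c) with $z=y_{a_i}$ and compare rates of growth near
$p$. This gives
\[
n_{i+1}-n_0\ge d\Bigl(n_i-\frac{n_0}m\Bigr)-\ord_p\Phi_f(y_{a_i})-rn_0.
\]
The function $\Phi_f(y_{a_i})$ is meromorphic on $C$ and not identically
zero, so its orders sum to zero. Summing over $p$, and using $r\le d-m$ and
$m\ge2$, we obtain
\[
D_{i+1}\ge dD_i-\Bigl(\frac dm+r-1\Bigr)D_0\ge
dD_i-\Bigl(\frac{3d}2-3\Bigr)D_0.
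\]
Put $\epsilon_i=D_i/D_0-3/2$. Then $\epsilon_1\ge1/2$ and
$\epsilon_{i+1}\ge d\epsilon_i+3/2$. Hence
\[
\epsilon_2\ge\frac{d+3}2,\qquad
\epsilon_i\ge\frac{d^2+3d+3}2>10\quad(i\ge3),
\]
and $\epsilon_1+\epsilon_2+\epsilon_3\ge14$, since $d\ge3$. Now put
$\sigma_j=(D_j-D_0-\dots-D_{j-1})/D_0$. Then $\sigma_1\ge1$ and
\[
\sigma_{j+1}-\sigma_j=\frac{D_{j+1}-2D_j}{D_0}\ge(d-2)\epsilon_j.
\]
It follows that
\[
\sigma_4\ge1+14(d-2)>\tfrac52(4d-7),
\]
and each later increment is at least $10(d-2)>\frac12(4d-7)$. Thus
$\sigma_{\ell-1}>\frac12(4d-7)\ell$.

So the right side of \eqref{eq:cost} is less than $D_{\ell-1}=\deg y_a$.
By Lemma \ref{lem:step}, $Z_{J\cup\{a\}}\ne\emptyset$. After the last long
segment we have $Z_A\ne\emptyset$, and $g$ can be twisted into a rational
map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} L. Bartholdi and V. Nekrashevych, {\em Thurston equivalence of
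topological polynomials}, Acta Math. 197 (2006), 1--51.

\bibitem{CGNPP} K. Cordwell, S. Gilbertson, N. Nuechterlein, K. M. Pilgrim
and S. Pinella, {\em On the classification of critically fixed rational
maps}, Conform. Geom. Dyn. 19 (2015), 51--94.

\bibitem{DH} A. Douady and J. H. Hubbard, {\em A proof of Thurston's
topological characterization of rational functions}, Acta Math. 171 (1993),
263--297.

\bibitem{EH} C. J. Earle and R. S. Hamilton, {\em A fixed point theorem for
holomorphic mappings}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970,
61--65.

\bibitem{EKS} A. L. Edmonds, R. S. Kulkarni and R. E. Stong,
{\em Realizability of branched coverings of surfaces}, Trans. Amer. Math.
Soc. 282 (1984), 773--790.

\bibitem{FKKPS} W. Floyd, D. Kim, S. Koch, W. Parry and E. Saenz,
{\em Realizing polynomial portraits}, arXiv:2105.10055.

\bibitem{Hub} J. H. Hubbard, {\em Teichm\"uller theory and applications to
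geometry, topology, and dynamics}, Vol. 2, Matrix Editions, 2016.

\bibitem{KR} J. Kiwi and M. Rees, {\em Counting hyperbolic components},
J. Lond. Math. Soc. 88 (2013), 669--698.

\bibitem{Koch} S. Koch, {\em Teichm\"uller theory and critically finite
endomorphisms}, Adv. Math. 248 (2013), 573--617.

\bibitem{Mil} J. Milnor, {\em Dynamics in one complex variable}, third
edition, Princeton University Press, 2006.

\bibitem{PP} W. Parry and K. M. Pilgrim, {\em Characterizations of
contracting Hurwitz bisets}, arXiv:2506.23222.

\bibitem{Pro} N. Prochorov, {\em Finite and infinite degree Thurston maps
with a small postsingular set}, arXiv:2410.01146.

\bibitem{Ram} R. Ramadas, {\em Dynamical degrees of Hurwitz
correspondences}, arXiv:1602.02846.

\bibitem{SS} E. Saenz and D. Samji, {\em A classification of bicritical
dynamic portraits}, arXiv:2608.13850.

\end{thebibliography}

\end{document}
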